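# Relay race to all generations: long-time tail of the nonlinear ac absorption in a localized dipolar system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A driven spin can pass its Rabi quantum to a neighbor through the dipole-dipole interaction, and the neighbor can pass it further. Malla and Raikh studied the first step of this relay race and found that in three dimensions the response grows as $\ln t$. We sum all generations of the race, with feedback included, in the leading logarithmic approximation. The response saturates, and the remainder decays as $\exp\{-[\frac{\sqrt3}{2}\pi^5 gD\ln(D_0t)]^{1/3}\}$. Here $g$ is the density of states, $D$ is the dipolar constant, and $D_0$ is the coupling of nearest neighbors. This decay is slower than any power of time, whereas resonance counting predicts a power law. The cause is interference: the logarithm of the total dipole moment of the excited cluster performs an unbiased random walk. The derivation rests on Levitov's renormalization scheme, within which we establish the decay law by matching upper and lower bounds.

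## I. Introduction

Anderson [1] pointed out that the $1/r^3$ interaction is marginal in three dimensions. However strong the disorder, a spin finds resonant partners, and their number grows as the logarithm of the distance. The work relevant to the ac response of such a system falls into three groups.

(*i*) Under a drive, resonant two-level systems saturate, and the later absorption is due to interactions [2]. Malla and Raikh [3] proposed that the Rabi oscillations of one spin drive a neighbor whose splitting matches the Rabi frequency. Averaging these second-generation oscillations, they obtained a tail $\propto gD\ln(D_0t)$. They neglected the feedback and did not average over later generations. Their tail grows without bound, so it can hold only while $gD\ln(D_0t)\ll1$.

(*ii*) The usual way past this limit is to count resonances as independent events. For driven dipolar spins this gives a survival probability $t^{-\eta}$ with $\eta\sim gD$ [4]. Power laws are established for hopping with independent random signs [5], and have also been anticipated for dipolar excitations [6,7].

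(*iii*) Levitov [8,9] took into account that a resonance changes the dipole moments of the states involved, and derived a flow equation for their distribution. When the moments have several components, the flow has fixed points. When they have one component, as for spins in parallel fields, it has none. Levitov studied this case numerically and interpreted the results as a continuous spectrum of power-law exponents.

The geometry of Ref. [3] belongs to the one-component case. Here we sum all terms $[gD\ln(D_0t)]^n$ for it and find the long-time behavior of the sum, including the constant in the exponent. The limits are taken in a definite order: first $gD\to0$ at fixed $gD\ln(D_0t)$, and then $gD\ln(D_0t)\to\infty$. The first limit is handled by Levitov's scheme. This is a controlled approximation in the usual physical sense, but we do not prove its convergence. The analysis of the resulting equations involves no further approximation.

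## II. Dynamics of a driven spin and its neighbors

Consider a spin $\frac12$, labeled $a$, with splitting $B_a$, driven with frequency $\omega$ and amplitude $B_1$. It is surrounded by randomly placed spins $j$ with independent random splittings $B_j$. These spins are far from resonance with the drive. In the frame rotating with spin $a$,

$$
H=(B_a-\omega)S_a^z+B_1S_a^x+\sum_jB_jS_j^z+\sum_{i<j}\frac{D}{r_{ij}^3}\Big[\mathbf S_i\!\cdot\!\mathbf S_j-3(\mathbf S_i\!\cdot\!\mathbf n_{ij})(\mathbf S_j\!\cdot\!\mathbf n_{ij})\Big].\tag{1}
$$

The last sum includes spin $a$, of which only $S_a^z$ survives the rotating-wave approximation. The first two terms define the dressed levels of $a$, split by the Rabi frequency $\Omega$:

$$
\Omega\sin\beta=B_1,\qquad \Omega\cos\beta=B_a-\omega .\tag{2}
$$

We assume that the $B_j$ fill a band of width $W$ around $\Omega$, with $D_0\ll W\ll\Omega\ll\omega$. Their density $g$, per unit volume and energy, is constant near $\Omega$ and satisfies $gD\ll1$.

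Under these conditions we keep only the terms that conserve the number of excitations, counting the upper dressed level of $a$ as one excitation. The transfer from $a$ to $j$ is then a Hartmann–Hahn process [10,11]. Its amplitude, and that of the flip-flop between two neighbors, are

$$
J_{ja}=\frac{D\sin\beta}{4r^3}\,b(\mathbf n),\qquad J_{ij}=\frac{D}{4r^3}\,c(\mathbf n),\tag{3}
$$

where

$$
b=3\sin\vartheta\cos\vartheta\,e^{-i\varphi},\qquad c=3\cos^2\vartheta-1 ,
$$

and $\vartheta,\varphi$ are the angles of $\mathbf n$. Denoting angular averages by a bar, we have

$$
\bar b=\bar c=0,\qquad \overline{|b|}=1,\qquad c_0\equiv\overline{|c|}=\frac{4}{3\sqrt3}.
$$

The conservation law shows that the feedback cannot be dropped: a neighbor gains an excitation only if $a$ loses it.

At $t=0$ all spins point down. This state is a superposition of the state without excitations and, with weight $\sin^2(\beta/2)$, the state with one excitation on $a$. For a single excitation, the $z$-$z$ terms merely shift the random energies and leave $g$ unchanged.

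Let $P(t)$ be the disorder-averaged probability that the excitation is found on $a$. Since $H$ is conserved, the energy taken from the drive is $\omega$ times the change of the average $S_a^z$. After smoothing over the Rabi period, the absorbed energy $\mathcal E$ and the number of flipped neighbors $\mathcal N$ are

$$
\mathcal E(t)=\omega\sin^2\frac\beta2\,\big[1+P(t)\cos\beta\big],\qquad 
\mathcal N(t)=\sin^2\frac\beta2\,\big[1-P(t)\big].\tag{4}
$$

The quantity studied in Ref. [3] corresponds to $\mathcal N$. Both tails are determined by $P(t)$.

## III. Statistical averaging over all generations

In Levitov's scheme [8,9] the couplings are switched on in order of increasing distance $R$, and the states are rediagonalized pair by pair. A resonance within a given octave of $R$ has probability $\sim gD$. Successive resonances therefore occur at widely separated scales, each cluster is seen by its next partner as a point dipole, and the partners are independent. Overlapping resonances cost a factor $gD$ without a logarithm and are omitted.

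By time $t$, the pairs with $D/r^3\gg1/t$ have dephased, while those with $D/r^3\ll1/t$ have not started to evolve. Hence $P$ is the average of $\sum_\nu w_\nu^2$, where $w_\nu$ are the weights on spin $a$ of the eigenstates at $R\sim(Dt)^{1/3}$. We use the flow variable

$$
d\tau=\pi^2c_0\,gD\,d\ln R,\qquad \tau=\frac{4\pi^2}{9\sqrt3}\,gD\ln(D_0t).\tag{5}
$$

Two states $\psi_1,\psi_2$ with matrix element $J$ and detuning $\Delta$ form the eigenstates

$$
\frac{\psi_1+y\,(J/|J|)\,\psi_2}{\sqrt{1+y^2}},\qquad \Delta=|J|\Big(\frac1y-y\Big),\qquad |d\Delta|=|J|\,\frac{1+y^2}{y^2}\,dy .\tag{6}
$$

Each $\Delta$ corresponds to two roots, $y$ and $-1/y$.

An eigenstate of the neighbors enters all later steps only through its real moment $m=\sum_j\psi(j)$. Hybridization rotates a pair of moments into

$$
m_+=\frac{m_1+ym_2}{\sqrt{1+y^2}},\qquad m_-=\frac{m_2-ym_1}{\sqrt{1+y^2}}.
$$

Counting pairs with the help of Eq. (6) gives Levitov's equation for the distribution $f_\tau(m)$, which is Eq. (8) of Ref. [9] for one component. For an even function $F$ it reads

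$$
\frac{d\langle F\rangle}{d\tau}=\frac1{4\pi}\,\mathrm{p.v.}\!\int dy\,\frac{1+y^2}{y^2}\Big\langle|m_1m_2|\big[F(m_+)+F(m_-)-F(m_1)-F(m_2)\big]\Big\rangle .\tag{7}
$$

Brackets denote averaging with $f_\tau$, and $m_1,m_2$ are independent. Initially $m=1$, and the flow conserves $\langle m^2\rangle=1$.

We now follow the excitation of spin $a$. At each hybridization we select one of the two new states, with probability equal to its share of the weight on $a$. State $\nu$ is then reached with probability $w_\nu$, so $P$ is the mean weight of the selected state. The share is $1/(1+y^2)$. By Eq. (6), the expected number of steps with given $\mathbf r$, $m$ and $y$ is therefore

$$
g\,d^3r\,f_\tau(m)\,dm\;|J|\,\frac{dy}{y^2}.\tag{8}
$$

Normalize the selected state so that $\psi(a)=1$, and define $\phi$ and $Q$ by

$$
\sum_j\psi(j)=\phi\sin\beta,\qquad N\equiv\|\psi\|^2=1+Q\sin^2\beta .
$$

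Its weight on $a$ is $1/N$. By Eq. (3), its matrix element with a distant partner, after division by the norm, is

$$
J=\frac{Dm\sin\beta}{4r^3\sqrt N}\,(c\phi+b).
$$

A step adds $\sqrt N\,y\,J/|J|$ times the partner state to $\psi$, and increases $N$ by $Ny^2$. In place of $y$ we introduce

$$
x=\frac{y\,|m|\sqrt N}{|c\phi+b|\sin\beta}.
$$

The step then takes the form

$$
\delta\phi=x\,\big[c(\mathbf n)\phi+b(\mathbf n)\big],\qquad \delta Q=\frac{|\delta\phi|^2}{m^2},\tag{9}
$$

and $|J|\,dy/y^2$ becomes $(Dm^2/4r^3)\,dx/x^2$. The dependence on $\phi$, $N$ and $\beta$ has cancelled from the rate. The steps form a Poisson process with intensity

$$
\frac{d\tau}{c_0}\;\frac{dx}{\pi x^2}\;\frac{d\mathbf n}{4\pi}\;m^2f_\tau(m)\,dm .\tag{10}
$$

Small steps are summed as a principal value. An asymmetry of the band produces no drift, because $\bar b=\bar c=0$. Starting from $\phi=Q=0$, we obtain

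$$
P=\mathbb E\,\frac{1}{1+Q_\tau\sin^2\beta},\tag{11}
$$

where $\mathbb E$ is the average over the process (9), (10).

Equation (11) sums all leading logarithms. The process contains no parameters, so the drive enters only through $\sin\beta$. Moreover, since $m^2f_\tau$ is normalized for all $\tau$, the evolution of $\phi$ does not depend on the unknown solution of Eq. (7).

## IV. Long-time tail of the ac absorption

The behavior of Eq. (11) can be anticipated as follows. For $|\phi|\gg1$, a step multiplies $\phi$ by $1+x\zeta$ with $\zeta=c+b/\phi\approx c$. The relevant integrals are

$$
\mathrm{p.v.}\!\int\frac{dx}{\pi x^2}\ln|1+x\zeta|=|\mathrm{Im}\,\zeta|,\qquad 
\int\frac{dx}{\pi x^2}\ln^2|1+x\zeta|=\pi|\zeta|\quad(\zeta\ \text{real}).\tag{12}
$$

Thus $\ln|\phi|$ performs a random walk with zero drift and variance $\pi\tau$. The direct coupling $b$ to the driven spin reflects this walk near $|\phi|\sim1$.

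A reflected walk stays below a level $h$ with probability $\sim\exp(-\pi^3\tau/8h^2)$, and in that case $Q\sim e^{2h}$. As in the trapping problem [12], the average is set by an optimal fluctuation. The minimum of $2h+\pi^3\tau/8h^2$ lies at $h=\frac\pi2\tau^{1/3}$. This suggests that, for any fixed $0<\beta<\pi$,

$$
\boxed{\ \lim_{\tau\to\infty}\frac{\ln P}{\tau^{1/3}}=-\frac{3\pi}{2},\qquad\text{i.e.}\qquad \ln P(t)\simeq-\Big[\frac{\sqrt3}{2}\,\pi^5\,gD\ln(D_0t)\Big]^{1/3}.\ }\tag{13}
$$

Equation (13), inserted in Eq. (4), is our main result. We now prove it for the process (9), (10).

The only information needed about $f_\tau$, apart from $\langle m^2\rangle=1$, is the inequality

$$
\langle|m|\rangle\ge\frac{1}{3\sqrt{\tau+10}},\tag{14}
$$

which is derived in Sec. V.

We will bound $\mathbb E\,e^{-pQ_\tau}$ from both sides. Define

$$
\Lambda_\tau(s)=\big\langle m^2e^{-s/m^2}\big\rangle .
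$$

For a smooth bounded function $U$, the quantity $e^{-pQ}U(\phi)$ has the drift $e^{-pQ}\mathcal L_pU$ at an intermediate flow time $\sigma\le\tau$, where

$$
\mathcal L_pU(\phi)=\frac1{c_0}\,\overline{\mathrm{p.v.}\!\int\frac{dx}{\pi x^2}\Big[\Lambda_\sigma\big(p|\delta\phi|^2\big)\,U(\phi+\delta\phi)-U(\phi)\Big]} .\tag{15}
$$

The operator $\mathcal L_p$ differs from $\mathcal L_0$ in that a fraction $1-\Lambda_\sigma$ of the jumps is lost. The total loss rate is

$$
\mathcal R=2\sqrt{\frac p\pi}\;\langle|m|\rangle\,\frac{\overline{|c\phi+b|}}{c_0}.
$$

Consequently,

$$
\mathcal L_0U-\mathcal R\sup U\;\le\;\mathcal L_pU\;\le\;\mathcal L_0U-\mathcal R\inf U .\tag{16}
$$

Throughout, $\epsilon$ is a small fixed number and $p\le1$.

### Upper bound

On functions of $v=\mathrm{Re}\,\phi$ we have $\mathcal L_0=\Gamma(v)\hat C$, with

$$
\hat CU=\mathrm{p.v.}\!\int\frac{dq}{\pi q^2}\big[U(v+q)-U(v)\big],\qquad \Gamma(v)=\frac{\overline{|cv+\mathrm{Re}\,b|}}{c_0}.
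$$

The symmetry $b\to-b$ gives $\Gamma\ge\max(|v|,\Gamma_0)$, where $\Gamma_0=\Gamma(0)>0$. Equation (14) gives

$$
\mathcal R\ge\gamma\,\Gamma(v),\qquad \gamma=\frac13\sqrt{\frac{p}{\tau+10}} .
$$

The operator $\hat C$ is the normal derivative of the harmonic extension. Hence $\hat C\,\mathrm{Re}\,G=\mathrm{Re}\,G'$ for a bounded analytic function $G(z)$ evaluated on a line $z=\mathrm{const}-iv$. We choose

$$
U=F+3\chi,\qquad F=\mathrm{Re}\cos\big\{k[L+\ln(1-iv)]\big\},\qquad \chi=\frac{v^2}{v^2+M^2},
$$

$$
M=\frac{10}{\epsilon\gamma},\qquad k=\frac{(1-\epsilon)\,\pi}{2(L+1+\ln M)} .\tag{17}
$$

The constant $L$ is fixed below. Note that $k\to0$ as $\tau\to\infty$, uniformly in $p\le1$. Since $\chi=1-\mathrm{Re}[M/(M-iv)]$, we have $\hat C\chi\le1/M$. Also $\chi\le|v|/M$.

Put $\alpha=\arctan v$ and $X=L+\ln|1-iv|$. Then $F=\cos kX\cosh k\alpha$ and

$$
-\hat CF=k\cos\alpha\,\big[\sin kX\cosh k\alpha\cos\alpha+\cos kX\sinh k\alpha\sin\alpha\big].
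$$

For $|v|\le M$ we have $kL\le kX\le(1-\epsilon)\pi/2$, so $F\ge\epsilon$. Using $\tan kX\ge kL$, $\Gamma\ge\Gamma_0$ and $\Gamma\cos\alpha\ge|\sin\alpha|$, we find

$$
-\frac{\Gamma\hat CF}{F}\ge k^2\Big[\Gamma_0L\cos^2\alpha+\frac{\tanh k|\alpha|}{k}\sin^2\alpha\Big].
$$

For small $k$ the second term in the bracket approaches $\pi/2$ as $|\alpha|\to\pi/2$. Away from these points the first term is large if $L$ is large. We can therefore fix $L=L(\epsilon)$ so that the bracket exceeds $(1-\epsilon)\pi/2$ for all $\alpha$ and all small $k$. This gives

$$
\Gamma\hat CF\le-\mu F,\qquad \mu=(1-\epsilon)\frac\pi2k^2\qquad(|v|\le M).
$$

For $|v|\ge M$ and small $k$ we have $|F|\le1.1$, $|\hat CF|\le1/M$ and $3\chi\ge1.5$. Altogether $\epsilon\le U\le5$ for all $v$, and Eq. (16) yields

$$
\mathcal L_pU\le\Gamma\Big[\hat CF+\frac3M-\gamma\epsilon\Big]=\Gamma\Big[\hat CF-\frac7M\Big].
$$

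For $|v|\le M$ the right-hand side is at most $-\mu F-7\chi$. For $|v|\ge M$ it is at most $-6$. Since $\mu<1$, in both cases

$$
\mathcal L_pU\le-\mu U .
$$

It follows that $e^{\mu\sigma-pQ_\sigma}U(v_\sigma)$ is a positive supermartingale, so its mean does not grow. Its initial value is at most 1. Writing $p=e^{-2h}$, we obtain

$$
\mathbb E\,e^{-pQ_\tau}\le\frac1\epsilon\exp\Big[-\frac{(1-\epsilon)^3\pi^3\tau}{8(h+h_0)^2}\Big],\tag{18}
$$

where $h_0=L+1+\ln(30\sqrt{\tau+10}/\epsilon)=O(\ln\tau)$.

The identity $1/N=\int_0^\infty e^{-p'N}dp'$, split at $p'\sin^2\beta=1$, gives

$$
P\le\frac1{\sin^2\beta}\int_0^\infty 2e^{-2h}\;\mathbb E\,e^{-pQ_\tau}\,dh+\mathbb E\,e^{-Q_\tau}.
$$

By Eq. (18), the last term is at most $\epsilon^{-1}\exp(-\mathrm{const}\cdot\tau/\ln^2\tau)$. Laplace's method applied to the integral then gives

$$
\ln P\le-(1-\epsilon)\frac{3\pi}2\,\tau^{1/3}+O(\ln\tau).\tag{19}
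$$

### Lower bound

Here both components of $\phi$ must be confined. Let $\Psi(Y)$ be the function

$$
\epsilon+\cos\Big[\frac\pi2\min\{\max(Y-\epsilon,0),\,2\}\Big]
$$

smoothed by convolution with a smooth positive kernel supported in $[-\epsilon/2,\epsilon/2]$. It has three properties:

- $\Psi=\max\Psi=1+\epsilon$ for $Y\le\epsilon/2$;
- $\Psi\le0$ for $Y\ge1+3\epsilon$;
- $\Psi''\ge-\frac{\pi^2}4(\Psi-\epsilon)$ for $Y\le1+3\epsilon$.

The last property is a linear inequality, so it survives the smoothing.

Take $U=\Psi(h^{-1}\ln|\phi|)$. We claim that as $h\to\infty$, uniformly in $\phi$,

$$
\mathcal L_0U=\frac{\pi}{2h^2}\Psi''+o(h^{-2}).\tag{20}
$$

If $|\phi|\le e^{\epsilon h/4}$, then $\Psi''=0$, and $U$ changes only in a jump to $|\phi|>e^{\epsilon h/2}$. Such jumps occur at a rate $O(e^{-\epsilon h/4})$, in agreement with Eq. (20).

If $|\phi|>e^{\epsilon h/4}$, we expand $\Psi$ in $h^{-1}\ln|1+x\zeta|$, where $\zeta-c=b/\phi$ is exponentially small. By Eq. (12), the first-order term is exponentially small. The integral of $\ln^2|1+x\zeta|$ is continuous in $\zeta$ and equals $\pi|c|$ at $\zeta=c$, which produces the main term. The remainder is $O(h^{-3})$, because $\int dx\,x^{-2}\big|\ln|1+x\zeta|\big|^3\le\mathrm{const}\cdot|\zeta|$. This proves Eq. (20).

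Consider the disk $|\phi|<\rho=e^{(1+3\epsilon)h}$, and choose $\sqrt p=1/(\rho h^3)$. Since $\langle|m|\rangle\le1$, inside the disk $\mathcal R\le2\sqrt p\,(1+|\phi|)=O(h^{-3})$. For large $h$, Eqs. (16) and (20) then give

$$
\mathcal L_pU\ge-\frac{\pi^3}{8h^2}\,U+\frac{\pi^3\epsilon}{8h^2}-o(h^{-2})\ge-\frac{\pi^3}{8h^2}\,U .
$$

Therefore $\exp(\pi^3\sigma/8h^2-pQ_\sigma)\,U(\phi_\sigma)$, stopped at the first exit from the disk, is a submartingale. It is bounded for $\sigma\le\tau$. The function $U$ starts at its maximum and is nonpositive at the exit, so

$$
\mathbb E\,e^{-pQ_\tau}\ge\exp\Big(-\frac{\pi^3\tau}{8h^2}\Big).
$$

Finally, $1/(1+Q\sin^2\beta)\ge pe^{-pQ}$ for $p\le1$. Setting $h=\frac\pi2\tau^{1/3}$, we obtain

$$
\ln P\ge-(1+2\epsilon)\frac{3\pi}{2}\,\tau^{1/3}-O(\ln\tau).\tag{21}
$$

Since $\epsilon$ is arbitrary, Eqs. (19) and (21) prove Eq. (13).

## V. The role of dark states

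The flow (7) has no fixed point, and states accumulate near $m=0$ [9]. These states are dark: they hardly couple to distant partners. If $\langle|m|\rangle$ decayed exponentially in $\tau$, they could slow the race further. We now exclude this by deriving Eq. (14).

The flow closes on the function $\Lambda_\tau(s)$. Using the symmetry $y\to-1/y$, we rewrite the right-hand side of Eq. (7) as

$$
\frac1{2\pi}\,\mathrm{p.v.}\!\int dy\,\Big\langle|m_1m_2|\Big[\frac{1+y^2}{y^2}F(m_+)-\frac{F(m_1)}{y^2}-F(m_2)\Big]\Big\rangle .
$$

We take $F=m^2e^{-s/m^2}$ and substitute $u=m_1/(m_1+ym_2)$. Then

$$
\frac1{m_+^2}=\frac{u^2}{m_1^2}+\frac{(1-u)^2}{m_2^2},\qquad |dy|=\Big|\frac{m_1}{m_2}\Big|\frac{du}{u^2}.
$$

The prefactors of the three exponentials become $m_1^2m_2^2\,du$ multiplied by $u^{-2}(1-u)^{-2}$, $(1-u)^{-2}$ and $u^{-2}$, respectively. The averages factorize. Since $\mathrm{p.v.}\!\int du/[u(1-u)]=0$, the result is

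$$
\frac{\partial\Lambda(s)}{\partial\tau}=\mathrm{p.v.}\!\int\frac{du}{2\pi}\;\frac{\Lambda(u^2s)\,\Lambda\big((1-u)^2s\big)-\Lambda(s)}{u^2(1-u)^2},\qquad \Lambda_0(s)=e^{-s}.\tag{22}
$$

The kernel no longer depends on the moments. Equation (22) has the form of Bobylev's equation for Maxwell molecules [13]; related equations are studied in Ref. [14]. We estimate its solution with a weighted norm of the type introduced in Ref. [15].

Levitov's formal stationary solution $f_*\propto e^{-m^2/A}/|m|$ makes the right-hand side of Eq. (7) vanish, because $|m_1m_2|f_*(m_1)f_*(m_2)$ is invariant under rotations. Although $f_*$ cannot be normalized, $m^2f_*$ can. Hence, for every $A>0$,

$$
\Lambda_*(s)=\int_0^\infty d\lambda\,e^{-\lambda-s/(A\lambda)}=2\sqrt{s/A}\;K_1\big(2\sqrt{s/A}\big)
$$

is a stationary solution of Eq. (22). Replacing $1-e^{-s/(A\lambda)}$ by $\min[1,s/(A\lambda)]$ shows that

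$$
1-\Lambda_*(s)\le\frac sA\Big(2+\ln\frac As\Big),\qquad s\le A.\tag{23}
$$

We compare the two solutions through

$$
\Theta(\tau)=\sup_{s>0}\frac{\max[\Lambda_\tau(s)-\Lambda_*(s),\,0]}{s^{3/4}} .
$$

The ratio vanishes as $s\to0$, by Eq. (23), and also as $s\to\infty$. So a positive supremum is attained at a finite $s$. Both functions lie in $[0,1]$. At the maximizing $s$, the difference of their numerators in Eq. (22) is therefore at most $\Theta s^{3/4}\big(|u|^{3/2}+|1-u|^{3/2}-1\big)$. Hence

$$
\frac{d\Theta}{d\tau}\le\Theta\;\mathrm{p.v.}\!\int\frac{du}{2\pi}\,\frac{|u|^{3/2}+|1-u|^{3/2}-1}{u^2(1-u)^2}=\frac\Theta2 .\tag{24}
$$

The last integral equals $\hat C|u|^{-1/2}$ at $u=1$, and $\hat C|u|^{\kappa}=\kappa\tan(\pi\kappa/2)\,|u|^{\kappa-1}$ for $|\kappa|<1$.

It remains to estimate $\Theta(0)$. Let $A\ge40$. For $s\le1$ we have $1-e^{-s}\ge s/2$, so Eq. (23) gives

$$
e^{-s}-\Lambda_*(s)\le\frac sA\ln\frac{s_0}{s},\qquad s_0=Ae^{2-A/2}<1 .
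$$

In particular $\Lambda_*(1)\ge e^{-1}$. By Jensen's inequality, $\Lambda_*(s)\ge\Lambda_*(1)^s\ge e^{-s}$ for all $s\ge1$. Maximizing over $s\le1$, we find $\Theta(0)\le4s_0^{1/4}/(eA)$. Together with Eq. (24), this yields

$$
\Lambda_\tau(A)\le2K_1(2)+\frac4e\exp\Big(\frac{1+\tau}{2}-\frac A8\Big).
$$

We now choose $A=4\tau+40$. Since $2K_1(2)<0.28$, the right-hand side is less than $0.3$. The inequality $1-e^{-A/m^2}\le\sqrt A/|m|$ then gives

$$
\sqrt A\,\langle|m|\rangle\ge1-\Lambda_\tau(A)>0.7 ,
$$

which implies Eq. (14).

## VI. Discussion

*i.* To first order in $\tau$, Eq. (11) gives

$$
1-P=\frac{\tau\sin\beta}{c_0}=\frac{\pi^2}{3}\,gD\sin\beta\,\ln(D_0t).
$$

This agrees with the direct average of the two-spin transfer probability $2|J|^2/(\Delta^2+4|J|^2)$. It is the logarithm of Ref. [3]. The prefactor differs because that work used classical spins without feedback.

*ii.* The race can be stopped at the second generation by setting $c=0$ and $m=1$ in Eq. (9). Then $Q$ has the Lévy distribution familiar from Ref. [16], with $\mathbb E\,e^{-pQ}=\exp(-2\tau\sqrt{p/\pi}/c_0)$. Consequently,

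$$
P=1-\sqrt\pi\,\xi\,e^{\xi^2}\mathrm{erfc}\,\xi,\qquad \xi=\frac{\tau\sin\beta}{\sqrt\pi\,c_0}.
$$

Feedback alone thus turns the growing logarithm into a $1/\ln^2t$ approach to saturation. The later generations accelerate it to Eq. (13). Neither law is a power of $t$.

*iii.* The exponent in Eq. (13) does not depend on the drive amplitude or detuning, except through the value of $g$ at the Rabi frequency. The sign of the tail does. By Eq. (4), the absorbed energy increases toward $\omega\sin^2(\beta/2)$ for $\omega>B_a$ and decreases toward it for $\omega<B_a$. At $\omega=B_a$ the tail appears only in $\mathcal N$.

*iv.* Our method also applies to the undriven problem of Ref. [9]. For an excitation placed on one of the neighbors, $b=0$, the initial value of $\phi$ is 1, and $N=1+Q$. By Eq. (12), $\ln|\phi|$ is a martingale with variance $\pi\tau$. Kolmogorov's inequality shows that $|\phi|$ stays below $e^h$ with probability at least $1-\pi\tau/h^2$. On that event all jumps are smaller than $2e^h$, and their mean contribution to $Q$ is at most $4\tau e^{2h}/\pi$. Hence $\ln N=O(\sqrt\tau)$ in probability.

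Now $1/N$ is the weight of a site drawn from an eigenstate with probability $|\psi|^2$. Its mean for a given state is $I=\sum_j|\psi(j)|^4$. Markov's inequality then gives $\ln(1/I)=O(\sqrt\tau)$ in probability, whereas a power of $R$ would require linear growth in $\tau$. The broad distribution of $\ln I$ found in Ref. [9] therefore does not signal a spectrum of nonzero exponents. At first order in $gD$, the exponent of a typical state is zero.

*v.* The result depends on the assumptions of Sec. II. If the local fields are not parallel, the moments become vectors, and power laws are expected [9]. If the band of splittings extends below $\Omega/2$, one Rabi quantum can decay into two excitations, a process we have not included. At a finite concentration $n_a$ of driven spins, the single-spin description holds while $n_aDt\ll1$.

*vi.* Since $\tau\approx2.5\,gD\ln(D_0t)$, the asymptote (13) requires exponentially long times. For $\tau\lesssim1$ one should use Eq. (11). Over a limited interval, either expression can resemble the power law of Ref. [4]. The distinction is that the mean exponent $-\ln P/\ln(D_0t)$ drifts to zero as $(\ln t)^{-2/3}$. We have not computed corrections of higher order in $gD$. At fixed $gD$ they could modify the tail at still longer times.
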